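\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\head}[1]{\bigskip\noindent{\bf #1}\par\nopagebreak\medskip}
\newcommand{\one}{{\bf 1}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\bf Mass formula for leptons and quarks\\[2mm]
as derived from the currents of algebraic partons}

\bigskip
{\bf Abstract}
\end{center}

In Kr\'{o}likowski's generalized Dirac equation the three generations consist of $N=1,3,5$ {\it algebraic partons}. The terms $N^2$, $1/N^2$ and $1$ of his mass formula have so far been conjectured one by one. We calculate all sixteen parton currents on the physical states and, keeping his generation weights, obtain the exact spectrum of every Lorentz- and parity-invariant interaction polynomial in these currents. His three terms are the complete list of chirality-flipping couplings of two currents. If a chirality-flipping interaction of {\it any} order is chirally neutral, the first generation is massless and the other two follow from an explicit list of monomials. The lowest one gives $m_\tau/m_\mu=2106/125$ without a free parameter. Two higher ones, selected empirically, lead to a formula with five continuous parameters for the nine charged fermions. It agrees within $1.5\sigma$ with the lepton pole masses and the quark Yukawa couplings at $M_Z$. The best earlier formula in this formalism has six parameters and fails for the present data.

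\bigskip
\noindent PACS numbers: 12.15.Ff, 12.60.Rc

\medskip

\head{1. Introduction to the currents of algebraic partons}

Dirac's linearization of $\sqrt{p^2}$ requires only four matrices with the right anticommutators, and these need not be $4\times4$. Kr\'{o}likowski [1] built them from $N$ anticommuting copies of the Dirac algebra,
\begin{equation}
\Gamma^\mu=\frac{1}{\sqrt N}\sum_{n=1}^N\gamma_n^\mu\,,\qquad
\{\gamma_n^\mu,\gamma_m^\nu\}=2g^{\mu\nu}\delta_{nm}\,,
\label{clifford}
\end{equation}
and so obtained the {\it generalized Dirac equation} $(\Gamma\cdot p-M)\Psi=0$, whose wave function has $N$ bispinor indices. We will refer to the $N$ copies as algebraic partons.

Let $O$ be any real orthogonal $N\times N$ matrix with $O_{1n}=1/\sqrt N$ (the Jacobi matrix of Ref.~[1] is an example). The combinations $\Gamma_a^\mu=\sum_nO_{an}\gamma_n^\mu$ obey the same Clifford algebra, and $\Gamma_1^\mu=\Gamma^\mu$. Following Ref.~[1], we represent them as
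\begin{equation}
\Gamma_a^\mu=(\gamma^5)^{\otimes(a-1)}\otimes\kappa_a^\mu\otimes\one^{\otimes(N-a)}\,,\qquad
\kappa_a^\mu=\begin{cases}\gamma^\mu&(a\text{ odd})\\ i\gamma^\mu\gamma^5&(a\text{ even})\,.\end{cases}
\label{rep}
\end{equation}
Here $\gamma^5=i\gamma^0\gamma^1\gamma^2\gamma^3={\rm diag}(1,1,-1,-1)$, and $\gamma^0$ interchanges the two chiral blocks. The first tensor factor carries the ``centre-of-mass'' index, the others carry the ``relative'' indices.

In this formalism the relative indices are antisymmetrized (the intrinsic Pauli principle) and form a Lorentz scalar of positive parity. For fermions this leaves $N=1,3,5$, with the {\it physical states} [1,2]
\begin{equation}
\Psi=\psi\otimes\chi_N\,,\qquad \chi_1=1\,,\quad
\chi_3=(\Omega_{\alpha_2\alpha_3})\,,\quad
\chi_5=(\epsilon_{\alpha_2\alpha_3\alpha_4\alpha_5})\,,
\label{states}
\end{equation}
where $\psi$ is an ordinary bispinor and the nonzero entries of $\Omega$ are $\Omega_{12}=\Omega_{34}=-\Omega_{21}=-\Omega_{43}=1$. The norms $\chi_N^\dagger\chi_N=1,4,24$ define the generation weights
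\begin{equation}
\rho_1=\frac1{29}\,,\qquad\rho_3=\frac4{29}\,,\qquad\rho_5=\frac{24}{29}\,.
\label{weights}
\end{equation}
If a $4\times4$ matrix $G$ is block-diagonal with two unimodular $2\times2$ blocks, or if $G=\gamma^0$, then $G\Omega G^T=\Omega$ and $\det G=1$. In both cases, therefore,
\begin{equation}
G^{\otimes(N-1)}\chi_N=\chi_N\,.
\label{inv}
\end{equation}
The same holds for $G^\dagger$. So the projector on the physical states,
\begin{equation}
\Pi=\one\otimes\frac{\chi_N\chi_N^\dagger}{\chi_N^\dagger\chi_N}\,,
\end{equation}
commutes with Lorentz transformations and with space inversion.

We now ask how a single parton looks in a physical state. For a subset $I$ of $\{0,1,2,3\}$, let $\gamma^I$ be the ordered product of the $\gamma^\mu$ with $\mu\in I$, and let $\gamma_n^I$ be the same product of the $\gamma_n^\mu$. The number $p$ of elements of $I$ will be called the rank. Inverting $O$, we have
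\begin{equation}
\gamma_n^\mu=\frac1{\sqrt N}\,\gamma^\mu\otimes\one+\gamma^5\otimes\vartheta_n^\mu\,,\qquad
\gamma^5\otimes\vartheta_n^\mu\equiv\sum_{a=2}^NO_{an}\Gamma_a^\mu\,,
\end{equation}
where $\vartheta_n^\mu$ acts on the relative indices only. Multiplying out and projecting, we get
\begin{equation}
\Pi\gamma_n^I\Pi=N^{-p/2}(\gamma^I\otimes\one)\Pi+
\sum_{\emptyset\neq I'\subseteq I}
\frac{\chi_N^\dagger\vartheta_n^{I'}\chi_N}{\chi_N^\dagger\chi_N}\,(D_{I'}\otimes\one)\Pi\,,
\label{expand}
\end{equation}
where $\vartheta_n^{I'}$ is the ordered product of the $\vartheta_n^\mu$ with $\mu\in I'$, and $D_{I'}$ are certain $4\times4$ matrices. For $N=1$ the sum is absent. For $N=3,5$ each of its terms vanishes. To show this, it is enough to find a unitary $U$ with $U\chi_N=\chi_N$ which anticommutes with $\vartheta_n^{I'}$. There are two cases.

If $I'$ has one, two or three elements, choose $\mu\in I'$ and $\nu\notin I'$. Put $G=\gamma^\mu\gamma^\nu$, with an extra factor $i$ when one of the two indices is 0. The blocks of $G$ are $\pm i$ times a Pauli matrix, so $U=G^{\otimes(N-1)}$ is unitary and fixes $\chi_N$ by Eq.~\eqref{inv}. The matrix $G$ anticommutes with $\gamma^\mu$ and $\gamma^\nu$, and commutes with the other two $\gamma^\lambda$ and with $\gamma^5$. By Eq.~\eqref{rep}, $U$ then anticommutes with $\vartheta_n^\mu$ and $\vartheta_n^\nu$ and commutes with the other two $\vartheta_n^\lambda$. Exactly one factor of $\vartheta_n^{I'}$ changes sign, as required.

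If $I'$ has four elements, take $U=(\gamma^0)^{\otimes(N-1)}$. The relative part of $\Gamma_a^\mu$ contains one $\gamma^\mu$ and an odd number of matrices $\gamma^5$, namely $a-2$ for odd $a$ and $a-1$ for even $a$. Hence $U$ anticommutes with $\vartheta_n^0$ and commutes with $\vartheta_n^1,\vartheta_n^2,\vartheta_n^3$. Again exactly one factor changes sign.

Thus, {\it for every parton $n$ and every choice of $O$},
\begin{equation}
\Pi\gamma_n^I\Pi=N^{-p/2}(\gamma^I\otimes\one)\Pi\,.
\label{single}
\end{equation}
Any $4\times4$ matrix $\Lambda$ (a {\it vertex}) is a combination of the $\gamma^I$, and so has a copy $\Lambda_n$ on each parton. We define its {\it current} $J(\Lambda)$, a $4\times4$ matrix acting on $\psi$, by $\Pi\sum_n\Lambda_n\Pi=(J(\Lambda)\otimes\one)\Pi$. According to Eq.~\eqref{single}, $J(\Lambda)=N^{1-p/2}\Lambda$ for a vertex of rank $p$. With $\sigma^{\mu\nu}=(i/2)[\gamma^\mu,\gamma^\nu]$, this reads
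\begin{gather}
J(\one)=N\,,\qquad J(\gamma^\mu)=\sqrt N\,\gamma^\mu\,,\qquad J(\sigma^{\mu\nu})=\sigma^{\mu\nu}\,,\nonumber\\
J(\gamma^\mu\gamma^5)=\frac{\gamma^\mu\gamma^5}{\sqrt N}\,,\qquad J(\gamma^5)=\frac{\gamma^5}{N}\,.
\label{currents}
\end{gather}
The first line is implicit in Refs.~[1,2]: it expresses the parton number, the definition \eqref{clifford} and the total spin. The second line is, to our knowledge, new. It supplies the negative powers of $N$ needed for the masses.

\head{2. Derivation of the general mass formula}

The mass formula of Ref.~[2] is
\begin{equation}
m_N=\rho_N\,h(N)\,,\qquad h(N)=\mu\left(N^2+\frac{\varepsilon-1}{N^2}-\xi\right),
\label{old}
\end{equation}
with separate constants for each kind $f=\nu,l,u,d$ of fermions, twelve in all. Its charged-lepton case $\xi=0$ dates from 1992 [3]. A later version [4] has $\eta(N-1)$ in place of $\xi$ and, after four empirical constraints, eight constants. In these papers each term is a separate conjecture. In particular, $1/N^2$ is read as the squared probability of picking out one parton among $N$.

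We keep from Ref.~[2] the states \eqref{states} and the rule $m_N=\rho_Nh(N)$. The separate conjectures are replaced by one assumption: {\it the intrinsic interaction is an invariant polynomial in the currents, with coefficients independent of $N$}. To state it precisely, call a {\it kernel} a finite sum $K$ of tensor products of vertices which is invariant when all its vertices are conjugated by a bispinor Lorentz transformation or by $\gamma^0$. We put
\begin{equation}
K=\sum\Lambda^{(1)}\otimes\dots\otimes\Lambda^{(k)}
\quad\longrightarrow\quad
h(N)=\sum J(\Lambda^{(1)})\cdots J(\Lambda^{(k)})\,,
\label{rule}
\end{equation}
where the order $k\geq1$ may differ from term to term. Each factor is projected, so the intermediate states are physical too.\footnote{This matters. The unprojected $\sum_n\gamma_n^5$ is a sum of an odd number of commuting Hermitian matrices with eigenvalues $\pm1$. Its square is at least 1 and cannot have the mean value $1/N^2$ for $N=3,5$.} The physical mass is $|m_N|$.

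Conjugation preserves ranks, so $K$ splits into invariant parts with definite $k$ and definite ranks $p_1,\dots,p_k$. By Eq.~\eqref{currents}, such a part contributes $N^{k-(p_1+\dots+p_k)/2}$ times the $N$-independent matrix $\sum\Lambda^{(1)}\cdots\Lambda^{(k)}$. This matrix commutes with Lorentz transformations, so it is a combination of $\one$ and $\gamma^5$. It also commutes with $\gamma^0$, so it is a multiple of $\one$. If $p_1+\dots+p_k$ is odd, it anticommutes with $\gamma^5$ and must vanish. Hence $h(N)$ is a number, and for a kernel of order at most $k$
\begin{equation}
m_N=\rho_N\sum_{s=-k}^{k}c_sN^s\,.
\label{laurent}
\end{equation}

Consider first two currents. Under the Lorentz group with space inversion, the five spaces of vertices of rank $p=0,\dots,4$ are irreducible, self-dual and mutually inequivalent. By Schur's lemma there are exactly five independent kernels, the familiar Fermi couplings
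\begin{gather}
K_S=\one\otimes\one\,,\qquad K_V=\tfrac14\gamma^\mu\otimes\gamma_\mu\,,\qquad
K_T=\tfrac1{12}\sigma^{\mu\nu}\otimes\sigma_{\mu\nu}\,,\nonumber\\
K_A=\tfrac14\gamma^\mu\gamma^5\otimes\gamma^5\gamma_\mu\,,\qquad K_P=\gamma^5\otimes\gamma^5\,.
\end{gather}
In each of them the vertices multiply to $\one$. So the most general two-current mass formula is
\begin{equation}
m_N=\rho_N\left(c_SN^2+c_VN+c_T+\frac{c_A}{N}+\frac{c_P}{N^2}\right).
\label{five}
\end{equation}

Call a kernel {\it even} if all its vertices have even rank. These are the vertices for which $\bar\psi\Lambda\psi$ flips chirality, as a mass term does. Their copies on different partons commute, whereas those of odd vertices anticommute. In Eq.~\eqref{five} evenness means $c_V=c_A=0$. Thus, {\it the formula \eqref{old} is the spectrum of the most general even two-current interaction}, with
\begin{equation}
c_S=\mu\,,\qquad c_P=\mu(\varepsilon-1)\,,\qquad c_T=-\mu\xi\,.
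\label{dictionary}
\end{equation}
The version of Ref.~[4] is the case $c_V=-c_T=-\mu\eta$, $c_A=0$ of Eq.~\eqref{five}.

Three free couplings can fit any three masses. But Eq.~\eqref{rule} now allows us to restrict the couplings by a symmetry of the kernel. The chiral rotation $\psi\to e^{i\theta\gamma^5}\psi$ acts on the vertex in $\bar\psi\Lambda\psi$ as
\begin{equation}
\Lambda\to e^{i\theta\gamma^5}\Lambda\,e^{i\theta\gamma^5}\,.
\label{chiral}
\end{equation}
Call a kernel {\it neutral} if it is invariant when all its vertices are so transformed. This is a condition on the kernel only: the map $\Lambda\to J(\Lambda)$ does not commute with \eqref{chiral} for $N>1$, so a neutral kernel can generate masses. We will find the spectra of all even neutral kernels, of arbitrary order.

With $e_\pm=(\one\pm\gamma^5)/2$, the even vertices are spanned by $e_\pm$ and $\sigma^{\mu\nu}e_\pm$. Under \eqref{chiral} these acquire the phases $e^{\pm2i\theta}$. An even neutral kernel is therefore a sum of products containing $q$ vertices of each sign, with $q\geq1$. Since $\sigma^{\mu\nu}\gamma^5$ has rank 2, Eq.~\eqref{currents} gives
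\begin{equation}
J(e_\pm)=j_+e_\pm+j_-e_\mp\,,\qquad J(\sigma^{\mu\nu}e_\pm)=\sigma^{\mu\nu}e_\pm\,,\qquad
j_\pm\equiv\frac12\left(N\pm\frac1N\right).
\end{equation}
All these currents commute with $\gamma^5$. As $h(N)$ is a multiple of $\one$, it equals half of its trace over the block $\gamma^5=1$. On this block the four types of vertices give
\begin{equation}
e_+\to j_+\,,\qquad e_-\to j_-\,,\qquad\sigma^{\mu\nu}e_+\to\sigma^{\mu\nu}\,,\qquad\sigma^{\mu\nu}e_-\to0\,.
\label{block}
\end{equation}
A product contributes only if all its $q$ negative vertices are $e_-$. If $r$ of its positive vertices are $e_+$, it contributes $j_-^qj_+^r$ times half the trace of a product of $q-r$ matrices $\sigma^{\mu\nu}$. This trace is independent of $N$ and vanishes for $q-r=1$. We arrive at the {\it general mass formula for even neutral interactions},
\begin{equation}
m_N=\rho_N\sum_{q\geq1}\ \sum_{\substack{0\leq r\leq q\\ r\neq q-1}}c_{qr}\,j_-^q\,j_+^r\,,
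\label{main}
\end{equation}
where the terms with a given $q$ come from $2q$ currents.

Conversely, every monomial in Eq.~\eqref{main} occurs. The Pauli matrices $s^1,s^2,s^3$, placed in the block $\gamma^5=1$, span the vertices $\sigma^{\mu\nu}e_+$, and Lorentz transformations act on them as complex rotations. So $\sum s^a\otimes s^a$ and $-i\sum\epsilon_{abc}\,s^a\otimes s^b\otimes s^c$ are Lorentz invariant, and their vertices multiply to $3e_+$ and $6e_+$. Any nonnegative integer $q-r\neq1$ is a (possibly empty) sum of twos and threes. Form the corresponding tensor product of these invariants, append $q$ factors $e_-$ and $r$ factors $e_+$, and add the conjugate of the result by $\gamma^0$. This is an even neutral kernel. By Eq.~\eqref{block}, its first part gives a positive multiple of $j_-^qj_+^r$. Its second part gives zero if $r<q$ and the same amount if $r=q$. So the list \eqref{main} is exact.

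For $N=1,3,5$ we have
\begin{equation}
j_-=0\,,\ \frac43\,,\ \frac{12}5\qquad\text{and}\qquad j_+=1\,,\ \frac53\,,\ \frac{13}5\,.
\label{jvalues}
\end{equation}
Every term of Eq.~\eqref{main} contains $j_-$. Hence {\it an even neutral interaction of any order leaves the first generation exactly massless}. Neither condition can be dropped: $K_S$ is even, $K_V$ is neutral, and both give $m_1\neq0$.

For the other two generations, a single monomial gives the parameter-free ratio
\begin{equation}
\frac{m_5}{m_3}=R_{qr}\equiv6\left(\frac95\right)^q\left(\frac{39}{25}\right)^r .
\label{ratio}
\end{equation}
If all $c_{qr}\geq0$, so that there are no cancellations, $m_5/m_3$ is a weighted mean of the $R_{qr}$. For at most $2q$ currents this implies the sharp bound
\begin{equation}
\frac{m_5}{m_3}\leq R_{qq}=6\left(\frac{351}{125}\right)^q .
\label{bound}
\end{equation}

\head{3. The test with charged leptons}

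At the lowest order, $q=1$, there is only one even neutral kernel up to normalization,
\begin{equation}
K_S-K_P=2\,(e_+\otimes e_-+e_-\otimes e_+)\,.
\end{equation}
It is the interaction of Nambu and Jona-Lasinio [5], acting here between algebraic partons. It gives $h(N)\propto N^2-1/N^2$, and so
\begin{equation}
m_e=0\,,\qquad\frac{m_\tau}{m_\mu}=R_{11}=\frac{2106}{125}=16.848\,.
\label{njl}
\end{equation}
The measured pole masses [6]
\begin{equation}
m_e=0.51099895\ {\rm MeV}\,,\quad m_\mu=105.6583755\ {\rm MeV}\,,\quad m_\tau=1776.93(9)\ {\rm MeV}
\end{equation}
give $m_\tau/m_\mu=16.818$, and the running Yukawa couplings at $M_Z$ [6] give $16.987$. With either definition, Eq.~\eqref{njl} is correct to better than 1\%. By Eq.~\eqref{dictionary}, neutrality means $\varepsilon=\xi=0$. The two small numbers fitted in Ref.~[2], $\varepsilon\simeq0.17$ and $\xi\simeq0.002$, thus express a single fact: the charged-lepton kernel is nearly neutral.

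The electron mass requires a departure from neutrality. If only the spinless currents take part, then $c_T=0$, and elimination of $c_S$ and $c_P$ yields Kr\'{o}likowski's sum rule [3]
\begin{equation}
m_\tau=\frac{2106\,m_\mu-816\,m_e}{125}=1776.80\ {\rm MeV}\,.
\label{tau}
\end{equation}

No other pair of couplings in Eq.~\eqref{five} can replace this one. Indeed, a combination of $N^s$ and $N^t$ satisfies $h(5)=a\,h(3)+b\,h(1)$ with
\begin{equation}
a=\frac{5^s-5^t}{3^s-3^t}\,,\qquad b=5^s-3^sa\,.
\end{equation}
Allowing both relative signs of the masses, we get $m_\tau=|6a\,m_\mu\pm24b\,m_e|$. The six pairs without $K_S$ have $0<a\leq2$ and $|b|\leq1$, so $m_\tau<1281$ MeV. The pairs $SV$, $ST$ and $SA$ give at least 2051, 1877 and 1804 MeV, respectively. Of the ten pairs, the data select the only one that contains the even neutral kernel.

The value \eqref{tau} lies $1.5\sigma$ below the measurement, while Koide's relation [7] gives 1776.97 MeV and is closer. Like Koide's relation (see Ref.~[8]), Eq.~\eqref{tau} has its high precision only for pole masses. For the running couplings it is 1.0\% too low, and we have no explanation of this preference.

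\head{4. Consequences for quarks and neutrinos}

In Ref.~[2] the quarks require $\varepsilon$ and $\xi$ of about 7 to 9, very far from neutrality, and their light masses result from cancellations. Equation \eqref{main} offers another possibility. Suppose that for all charged fermions the kernel is even and neutral, except for a multiple of $K_P$, as it is for the leptons. That multiple is fixed by $m_1$. Taking the masses positive and subtracting its contribution, we see that Eqs.~\eqref{ratio} and \eqref{bound} apply to
\begin{equation}
R^{(f)}\equiv\frac{m_5-\frac{24}{25}m_1}{m_3-\frac49m_1}\,.
\end{equation}

Quark masses must be compared at a common scale. We use the $\overline{\rm MS}$ Yukawa couplings at $M_Z$ obtained in Ref.~[6] from the 2024 world averages,
\begin{align}
y_d&=1.54(2)\times10^{-5}\,,&y_s&=3.06(4)\times10^{-4}\,,&y_b&=1.630(9)\times10^{-2}\,,\nonumber\\
y_u&=7.04(15)\times10^{-6}\,,&y_c&=3.56(6)\times10^{-3}\,,&y_t&=0.967(4)\,,
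\label{data}
\end{align}
and treat their errors as uncorrelated. Together with the lepton pole masses they give
\begin{equation}
R^{(l)}=16.8493(9)\,,\qquad R^{(d)}=54.4(8)\,,\qquad R^{(u)}=272(5)\,.
\label{Rexp}
\end{equation}
Up to ten currents there are fifteen monomials, with the following values of $R_{qr}$:
\begin{equation}
\begin{array}{c|cccccc}
 &r=0&1&2&3&4&5\\ \hline
q=1&-&{\bf 16.848}&&&&\\
2&19.44&-&47.31&&&\\
3&34.99&{\bf 54.59}&-&132.8&&\\
4&62.99&98.26&153.3&-&373.0&\\
5&113.4&176.9&{\bf 275.9}&430.4&-&1047
\end{array}
\label{table}
\end{equation}
The bound \eqref{bound} shows that, without cancellations, the down quarks need at least six currents and the up quarks at least eight. Moreover, each of the ratios \eqref{Rexp} is compatible with exactly one entry of the table. This leads us to the formula
\begin{equation}
m^{(f)}_N=\mu^{(f)}\rho_N\left(j_-^q\,j_+^r+\frac{\delta^{(f)}}{N^2}\right),\qquad
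(q,r)=(1,1),\ (3,1),\ (5,2)\quad\text{for}\quad f=l,\ d,\ u\,.
\label{new}
\end{equation}

The second-generation couplings in Eq.~\eqref{data} give $\mu^{(u)}/\mu^{(d)}=4.01(9)$, and the third-generation ones give $3.96(3)$. We therefore impose
\begin{equation}
\mu^{(u)}=4\mu^{(d)}\,,
\label{four}
\end{equation}
which is the ratio of the squared electric charges. Five continuous parameters remain for nine masses. Eliminating them by means of Eq.~\eqref{jvalues}, we get Eq.~\eqref{tau} and three quark sum rules:
\begin{align}
m_s-\frac49m_d&=\frac{3125}{170586}\left(m_b-\frac{24}{25}m_d\right),\nonumber\\
m_c-\frac49m_u&=\frac{320}{27}\left(m_s-\frac49m_d\right),\label{rules}\\
m_t-\frac{24}{25}m_u&=\frac{7488}{125}\left(m_b-\frac{24}{25}m_d\right).\nonumber
\end{align}
With $y_u$, $y_d$ and $y_b$ as the input, they give
\begin{equation}
y_s=3.05(2)\times10^{-4}\,,\qquad y_c=3.54(2)\times10^{-3}\,,\qquad y_t=0.976(5)\,.
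\label{out}
\end{equation}
These differ from Eq.~\eqref{data} by $0.2\sigma$, $0.3\sigma$ and $1.3\sigma$, in each case by less than 1\%. The departures from neutrality are $\delta^{(l)}=0.043$, $\delta^{(u)}=0.093$ and $\delta^{(d)}=0.82$. All terms in Eq.~\eqref{new} are nonnegative, so no mass arises from a cancellation.

For comparison, the formula of Ref.~[4] has six parameters for the same nine masses. Its two quark relations are $m_d=2m_u$ and
\begin{equation}
m_s=\frac{25(4+9\omega)m_b+48(108+41\omega)m_u}{108(56+25\omega)}\,,\qquad
\omega=\frac83\,\frac{125m_t-2106m_c+816m_u}{75m_t-900m_c+328m_u}-4\,.
\end{equation}
They were applied there to the conventionally quoted masses, which refer to different scales. The present values of these [6] are $m_u=2.16(4)$ MeV, $m_c=1273$ MeV, $m_b=4183$ MeV and $m_t=172.4$ GeV. They lead to $m_d=4.32(8)$ MeV and $m_s=101$ MeV, against the measured $4.70(4)$ MeV and $93.5(5)$ MeV. At the common scale $M_Z$ one gets $y_s=4.27\times10^{-4}$, about 40\% too large. So Eqs.~\eqref{new} and \eqref{four} fit the data with one parameter fewer, where the earlier formula fails.

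The status of Eqs.~\eqref{new} and \eqref{four} is different from that of Section 2. The list \eqref{table} is derived, but the two quark entries, the factor 4, the form of the breaking term and the scale $M_Z$ were chosen with the data in view. Windows of $\pm1.5\%$ around the fifteen entries cover about a tenth of their logarithmic range, so an accidental match is not very improbable. The sum rules also depend on the scale: near $M_Z$ the Standard Model ratio $y_t/y_b$ grows by about $3y_t^2/16\pi^2\simeq2\%$ per unit of the logarithm of the scale. Finally, Eq.~\eqref{out} implies $y_b/y_s=53.4$ and $y_c/y_s=11.60$, while the direct lattice determinations are $m_b/m_s=53.94(12)$ and $m_c/m_s=11.783(25)$ [9]. The differences, 1.0\% and 1.6\%, are several times the lattice errors, and we have not calculated the electroweak corrections relating the two definitions. We therefore claim the sum rules \eqref{rules} only to about 2\%.

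For neutrinos, an even neutral Dirac kernel of any order gives a Dirac mass matrix $m^{(D)}$ of rank at most 2. The seesaw matrix $-m^{(D)}M^{-1}m^{(D)T}$ then has rank at most 2 for every invertible Majorana matrix $M$, so the lightest neutrino is massless. This was imposed as a constraint in Ref.~[4], and here it follows from evenness and neutrality. As in Ref.~[4], the other two masses have to be fitted to the two oscillation splittings. The twelve masses are then described by seven continuous parameters, compared with eight in Ref.~[4] and twelve in Eq.~\eqref{old}.

\head{5. Conclusions}

On the physical states of the generalized Dirac equation, a parton current of rank $p$ is the ordinary Dirac matrix multiplied by $N^{1-p/2}$. This determines the spectrum of every invariant interaction built from such currents. The mass formula of Ref.~[2] is the even two-current case, its three terms being the scalar, pseudoscalar and tensor couplings.

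Beyond two currents, Eq.~\eqref{main} gives all spectra of even neutral interactions. In every one of them the first generation is massless, and each monomial fixes the ratio of the other two masses. These statements are exact, given the states \eqref{states}, the weighting of masses by the factors \eqref{weights} and the assumption \eqref{rule}.

The five-parameter formula \eqref{new}, \eqref{four} is an empirical choice within this classification. We have not derived why the charged leptons, down quarks and up quarks should take the monomials of order 2, 6 and 10. The weighting of masses remains a postulate, and mixing would require operators that change $N$. The question left open in Ref.~[2], how the Standard Model charges determine the mass parameters, becomes to a large extent the question of how they select two integers.

\bigskip
\begin{center}{\bf References}\end{center}

{\parindent=0pt\parskip=5pt\frenchspacing

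[1] W. Kr\'{o}likowski, {\it Acta Phys. Pol.} {\bf B 21}, 871 (1990); {\it Phys. Rev.} {\bf D 45}, 3222 (1992); {\it Acta Phys. Pol.} {\bf B 33}, 2559 (2002) [{\tt hep-ph/0203107}].

[2] W. Kr\'{o}likowski, {\tt hep-ph/0604148}; {\it cf.} also {\tt hep-ph/0602018}.

[3] W. Kr\'{o}likowski, {\it Acta Phys. Pol.} {\bf B 23}, 933 (1992); {\tt arXiv:0812.1875}; {\tt arXiv:1009.2388}.

[4] W. Kr\'{o}likowski, {\tt arXiv:1201.1251}; {\it cf.} also {\tt arXiv:1011.1120}.

[5] Y. Nambu and G. Jona-Lasinio, {\it Phys. Rev.} {\bf 122}, 345 (1961).

[6] S. Antusch, K. Hinze and S. Saad, {\tt arXiv:2510.01312}, Section 2, based on S. Navas {\it et al.} (Particle Data Group), {\it Phys. Rev.} {\bf D 110}, 030001 (2024).

[7] Y. Koide, {\it Phys. Lett.} {\bf B 120}, 161 (1983). For recent empirical quark-mass relations outside the present formalism, {\it cf.} A. Rivero, {\tt arXiv:2606.10060}; V. Barger, {\tt arXiv:2609.09262}.

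[8] Y. Sumino, {\it JHEP} {\bf 05}, 075 (2009) [{\tt arXiv:0812.2103}].

[9] A. Bazavov {\it et al.} (Fermilab Lattice, MILC and TUMQCD Collaborations), {\it Phys. Rev.} {\bf D 98}, 054517 (2018).

}

\end{document}
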